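\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{topsep=2pt,itemsep=1pt,parsep=0pt,leftmargin=2.2em}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{theoremA}{Theorem (A)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

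\title{Reinforced selection of quasi-stationary distributions\\ for arbitrary reducible kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov chain with sub-Markov matrix $P$ on a finite set is restarted, each time it is killed, from its weighted occupation measure $\mu_n$. Bena\"im, Berah and Germain proved that $\mu_n$ converges to a quasi-stationary distribution (QSD), and determined which QSDs are selected, under a genericity assumption that makes the set of QSDs finite. We remove this assumption. The QSDs then form finitely many simplices, and $\mu_n$ always approaches one of them. It is almost surely the simplex with the largest eigenvalue when the inverse cumulative weights are not summable, and otherwise every vertex of every simplex is a possible limit. For every $P$, the sequence $\mu_n$ converges almost surely to a single QSD if the step sizes $\gamma_n$ are regularly varying, or merely satisfy $\gamma_n\le n^{-1+o(1)}$. Some such condition is needed: convergence can fail on three states, and for every $\theta<1$ it can fail with $\gamma_n=O(n^{-\theta})$. We also find the support of the law of the limit. For weights $k^p$ it is an explicit polytope if $-1\le p\le0$, and the set of all QSDs if $p>0$. For $\gamma_n\sim An^{-\theta}$ with $\theta\le1/2$ it consists of the vertices only.
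\end{abstract}

\section{Introduction}

Let $P$ be a nonnegative matrix on a finite set $S$ with $0<P\one\le\one$, and let $q=\one-P\one$ be the killing probability. A probability measure $\nu$ on $S$ is a \emph{quasi-stationary distribution} (QSD) if $\nu P=\lambda\nu$ for some $\lambda$. Given step sizes $\gamma_n\in(0,1)$ and an initial condition $(X_0,\mu_0)$, the \emph{reinforced process} is defined by
\begin{equation}\label{eq:process}
\PP(X_{n+1}=y\mid\cF_n)=P(X_n,y)+q(X_n)\mu_n(y),\qquad
\mu_{n+1}=(1-\gamma_{n+1})\mu_n+\gamma_{n+1}\delta_{X_{n+1}}.
\end{equation}
With $W_n=\prod_{k\le n}(1-\gamma_k)^{-1}$ and $w_n=\gamma_nW_n$, we have
\[
W_n\mu_n=\mu_0+\sum_{k=1}^nw_k\delta_{X_k}.
\]
Thus the particle follows $P$ until it is killed, and is then resurrected at a point of its own past, chosen according to the weights $w_k$.

For irreducible $P$, the measure $\mu_n$ converges to the unique QSD. This goes back to Aldous, Flannery and Palacios \cite{AFP} for constant weights, and was proved by stochastic approximation in \cite{BC,BCP}. The reducible case was raised in \cite{BCP} and studied by Bena\"im, Berah and Germain \cite{BBG}. They assume that the maximal communicating classes have pairwise distinct Perron values, so that there are finitely many QSDs. They prove that $\mu_n$ converges to one of them. The limit is almost surely the QSD with the largest eigenvalue if $\sum1/W_n=\infty$, and each QSD has positive probability if $\sum1/W_n<\infty$.

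Their assumption is generic, but it fails whenever a symmetry of the model exchanges two maximal classes. The QSDs then form continua \cite{vDP,CV}. The limiting differential equation is at rest on these continua, so it cannot decide whether $\mu_n$ converges. Moreover, the Perron value may carry Jordan blocks. In that case the position of $\mu_n$ is governed by classes whose mass tends to zero, and whose relative fluctuations are much larger than $\gamma_n$ suggests.

Two families of urn results are related to this situation. For urns with two colours and time-dependent weights, Pemantle \cite{Pem} showed that one colour dominates almost surely if and only if $\sum\gamma_n^2=\infty$, and Sidorova \cite{Sid} studied the role of $\sum1/W_n$. For reducible urns and branching processes whose increments are of constant order, strong laws were obtained in \cite{KS,Gouet,DM,Zhang,Janson}. In particular, when the weights are constant and the classes are singletons, the urn of \cite{AFP} is triangular and its convergence follows from Janson's theorem \cite{Janson}. These results do not cover Jordan blocks together with general weights.

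We treat an arbitrary kernel $P$. The QSDs with a given eigenvalue form a simplex, and our results can be summarized as follows.

\begin{theoremA}
Assume Hypotheses~\ref{h:P}, \ref{h:init} and \ref{h:step} below, which place no condition on the Perron values.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Almost surely, $\mu_n$ approaches one of the simplices of QSDs. If $\sum1/W_n=\infty$, it is the one with the largest eigenvalue. If $\sum1/W_n<\infty$, every vertex of every simplex is the limit with positive probability (Theorem~\ref{t:select}).
\item If $(\gamma_n)$ is regularly varying, or if $\gamma_n\le n^{-1+o(1)}$, then $\mu_n$ converges almost surely to a QSD (Theorem~\ref{t:conv}).
\item In the setting of \textup{(ii)}, the support of the law of the limit is an explicit polytope if $\sum1/W_n=\infty$ and $\gamma_n=O(1/n)$. If $\sum1/W_n<\infty$, it is the set of all QSDs when $\sum\gamma_n^2<\infty$, and the set of vertices when $\sum\gamma_n^2=\infty$ (Theorem~\ref{t:law}).
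\item For every $\theta<1$ there are a kernel and step sizes $\gamma_n=O(n^{-\theta})$ for which $\mu_n$ almost surely does not converge (Theorem~\ref{t:counter}).
\end{enumerate}
\end{theoremA}

So the convergence theorem of \cite{BBG} extends to all kernels for all the usual step sizes, but it becomes false if the genericity assumption is simply deleted.

Section~\ref{s:results} gives the precise statements. Section~\ref{s:select} proves the selection principle, Section~\ref{s:conv} proves convergence, and Section~\ref{s:law} describes the limit. Section~\ref{s:counter} constructs the counterexamples.

\section{Notations, assumptions and main results}\label{s:results}

Measures are row vectors, with the $\ell^1$ norm, and functions are column vectors. We write $i\rightsquigarrow j$ if $P^k(i,j)>0$ for some $k\ge0$. The set of states accessible from $B\subset S$ is denoted by $\overline B$, and $B$ is \emph{closed} if $\overline B=B$. We put
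\[
U_n=W_n\mu_n,\qquad r_n=1/W_n,\qquad \tau_n=\gamma_1+\dots+\gamma_n .
\]
The following hypotheses are in force throughout. All three are assumed in \cite{BBG}.

\begin{hypothesis}\label{h:P}
From every state, some state with $q>0$ is accessible.
\end{hypothesis}
\begin{hypothesis}\label{h:init}
$\overline{\supp\mu_0}=S$ almost surely.
\end{hypothesis}
\begin{hypothesis}\label{h:step}
The sequence $(\gamma_n)$ is eventually non-increasing, $\sum\gamma_n=\infty$ and $\gamma_n\log n\to0$.
\end{hypothesis}

Let $S_\alpha$ be the communicating classes, and let $\rho_\alpha$ be the spectral radius of $P$ restricted to $S_\alpha$. We write $\beta\succ\alpha$, and say that $\beta$ is \emph{upstream} of $\alpha$, if $\beta\ne\alpha$ and $S_\beta\rightsquigarrow S_\alpha$. A class $\beta$ is \emph{maximal} if $\rho_\alpha<\rho_\beta$ whenever $\beta\succ\alpha$.

For a nonempty closed set $B$, let $\rho(B)\in(0,1)$ be the spectral radius of the restriction $P_B$. A class $S_\alpha\subset B$ is \emph{basic} in $B$ if $\rho_\alpha=\rho(B)$. A basic class is \emph{initial} if no basic class of $B$ is upstream of it. Let $m(B)$ be the largest length of a chain $\alpha_1\succ\dots\succ\alpha_m$ of basic classes of $B$. When $B$ is not mentioned, $B=S$.

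We use two classical facts on nonnegative matrices. For the first, see \cite{Sch,vDP}. The second is the preferred basis theorem \cite{Roth,Sch,HS}.

\begin{proposition}\label{p:PF}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each maximal class $\alpha$ has a unique QSD $\nu_\alpha$ with eigenvalue $\rho_\alpha$ and support $\overline{S_\alpha}$. The QSDs with eigenvalue $\lambda$ are the convex combinations of the $\nu_\alpha$ with $\rho_\alpha=\lambda$.
\item Let $\rho=\rho(S)$ and $N=P-\rho I$. The generalized right eigenspace $\mathcal H$ of $P$ for $\rho$ has a basis $(h_\alpha)$ of nonnegative functions, indexed by the basic classes, such that $h_\alpha(i)>0$ if and only if $i\rightsquigarrow S_\alpha$, and
\[
Nh_\alpha=\sum_{\beta\text{ basic},\ \beta\succ\alpha}c_{\alpha\beta}h_\beta\qquad\text{with all }c_{\alpha\beta}>0 .
\]
\end{enumerate}
\end{proposition}

Let $\cQ(B)$ be the simplex of QSDs supported in $B$ with eigenvalue $\rho(B)$. By (ii), $m(B)$ is the size of the largest Jordan block of $P_B$ at $\rho(B)$. Hence
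\[
\Lambda_B=\lim_{z\downarrow\rho(B)}(z-\rho(B))^{m(B)}(zI-P_B)^{-1}
\]
is a nonzero nonnegative matrix with $\Lambda_BP_B=\rho(B)\Lambda_B$. We define $\cK(B)\subset\cQ(B)$ as the convex hull of its nonzero rows, each normalized to have mass one. If the basic classes are aperiodic, $\cK(S)$ is the closure of the set of limits of $\mu P^n/\mu P^n\one$, as $\mu$ ranges over the laws with full support.

Let $S_\infty$ be the random set of states that $(X_n)$ visits infinitely often. By the conditional Borel--Cantelli lemma, it is almost surely closed.

\begin{theorem}[Selection principle]\label{t:select}
Almost surely, $\dist(\mu_n,\cQ(S_\infty))\to0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In the weak reinforcement regime $\sum1/W_n=\infty$, we have $S_\infty=S$ almost surely.
\item In the strong reinforcement regime $\sum1/W_n<\infty$, we have $\PP(S_\infty=\overline{S_\alpha},\ \mu_n\to\nu_\alpha)>0$ for every maximal class $\alpha$.
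\end{enumerate}
\end{theorem}

Under the genericity assumption of \cite{BBG}, every $\cQ(B)$ is a point, and we recover their dichotomy. The next theorem is our main result.

\begin{theorem}[Convergence]\label{t:conv}
Assume at least one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gamma_n\le n^{-1+o(1)}$;
\item $\sup_n w_n\sum_{k\ge n}1/W_k<\infty$;
\item for every nonempty closed $B$, either $\cQ(B)$ is a point or $m(B)=1$.
\end{enumerate}
Then $\mu_n$ converges almost surely to a QSD $\mu_\infty\in\cQ(S_\infty)$.
\end{theorem}

\begin{remark}\label{r:steps}
Condition (c) holds for the kernels of \cite{BBG} and for all diagonalizable kernels. Conditions (a) and (b) do not involve $P$, and one of them holds in each of the following cases.

\emph{Regularly varying steps.} The index $-\theta$ has $\theta\in[0,1]$ by Hypothesis~\ref{h:step}. If $\theta=1$, then (a) holds. If $\theta<1$, the terms of $\sum_{k\ge n}r_k/r_n$ are at most $e^{-(k-n)\gamma_{2n}}$ for $k\le2n$, and at most $e^{-k\gamma_k/2}$ for $k>2n$. The sum is therefore $O(1/\gamma_n)$, which is (b).

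\emph{Steps for which $\kappa_n=1/\gamma_{n+1}-1/\gamma_n$ satisfies $\liminf\kappa_n>0$ or $\limsup\kappa_n<1$.} In the first case $\gamma_n=O(1/n)$. In the second, (b) follows by summing the identity $1/w_n-1/w_{n+1}=(1-\kappa_n)r_n$.
\end{remark}

\begin{theorem}[Law of the limit]\label{t:law}
Assume \textup{(a)}, \textup{(b)} or \textup{(c)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\gamma_n=O(1/n)$, then $\mu_\infty$ lies almost surely in the relative interior of $\cK(S_\infty)$. If moreover $\sum1/W_n=\infty$, the support of its law is $\cK(S)$.
\item If $\sum1/W_n<\infty$ and $\sum\gamma_n^2<\infty$, the support of its law is the set of all QSDs.
\item If $\sum\gamma_n^2=\infty$, then $\mu_\infty$ is almost surely one of the $\nu_\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}[Polynomial weights and step sizes]
For every $P$ and $w_k=k^p$, the support is $\cK(S)$ if $-1\le p\le0$, and the set of all QSDs if $p>0$. For $\gamma_n\sim An^{-\theta}$, it is the set of all QSDs if $1/2<\theta<1$, and the set of the $\nu_\alpha$ if $0<\theta\le1/2$.
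\end{remark}

\begin{theorem}[Non-convergence]\label{t:counter}
There are examples satisfying Hypotheses~\ref{h:P}--\ref{h:step} and $\sum1/W_n=\infty$ in which $\mu_n$ almost surely does not converge:
\begin{enumerate}[label=\textup{(\roman*)}]
\item one with $|S|=3$, $m(S)=2$ and $0<\kappa_n\le1$ for all $n$;
\item for each $\theta\in(0,1)$, one with $\gamma_n=O(n^{-\theta})$.
\end{enumerate}
\end{theorem}

Thus the exponent $1$ in (a) is optimal, and the usual condition $\sum\gamma_n^2<\infty$ does not suffice. Also, $m(B)=1$ cannot be relaxed to $m(B)\le2$ in (c), and $\limsup\kappa_n<1$ cannot be relaxed to $\kappa_n\le1$. We do not give a necessary and sufficient condition for convergence on the pair $(P,(\gamma_n))$.

\section{Selection principle for an arbitrary kernel}\label{s:select}

By conditioning, we take $(X_0,\mu_0)$ deterministic. We realize \eqref{eq:process} by first deciding, with probability $q(X_n)$, whether the particle is killed at time $n$. The $\sigma$-field $\cF_n$ records the positions up to time $n$ and the killings before time $n$. Constants $c,C>0$ may change from line to line, and depend only on $P$ unless the context indicates otherwise.

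Write $\rho,m,\cQ,\cK,\Lambda$ for the objects attached to $S$. From now on, $\alpha$ and $\beta$ denote basic classes unless stated otherwise. Let $H=\sum_\alpha h_\alpha$. Then $PH\ge\rho H$, and the closed set $S^0=\{H=0\}$ contains no basic class. For a vertex $\nu_\alpha$ of $\cQ$, we have $\nu_\alpha h_\beta>0$ if and only if $\beta=\alpha$. Consequently $\min_{\nu\in\cQ}\nu H>0$, and
\begin{equation}\label{eq:inj}
\nu\mapsto(\nu h_\alpha/\nu H)_\alpha\quad\text{is injective on }\cQ .
\end{equation}

We often use the Robbins--Siegmund theorem \cite{RS}. It states that if nonnegative adapted sequences satisfy $\EE_kV_{k+1}\le(1+\chi_k)V_k+\chi'_k-\psi_k$, where $\EE_k$ is the conditional expectation at time $k$, then $V_k$ converges and $\sum\psi_k<\infty$ almost surely on $\{\sum(\chi_k+\chi_k')<\infty\}$. On a given event, it is enough that the inequality holds for all large $k$, since the defect can be added to $\chi'_k$.

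\subsection{The Green-kernel flow}

Let $G=(I-P)^{-1}$, $M=\max G\one$ and $\Phi_s(\mu)=\mu e^{sG}/\mu e^{sG}\one$. The first lemma adapts the analysis of this flow in \cite{BBG}.

\begin{lemma}\label{l:flow}
For every $\delta>0$, $\dist(\Phi_s(\mu),\cQ)\to0$ as $s\to\infty$, uniformly over $\{\mu H\ge\delta\}$.
\end{lemma}

\begin{proof}
The only eigenvalue of $G$ with maximal real part is $g=(1-\rho)^{-1}$. So $e^{-gs}\delta_ie^{sG}$ is a polynomial in $s$ plus a term that tends to $0$. If $i\in S^0$, the polynomial vanishes, because $\rho(S^0)<\rho$. If $i\notin S^0$, it does not vanish, because $e^{-gs}e^{sG}H\ge H$. Its leading coefficient is then a nonnegative left eigenvector of $G$ for $g$, so $\Phi_s(\delta_i)$ converges to a point of $\cQ$. Finally, $\Phi_s(\mu)$ is a convex combination of the $\Phi_s(\delta_i)$, in which the states of $S^0$ have total weight $o(1)/\delta$, and $\cQ$ is convex.
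\end{proof}

The next lemma is a form of the asymptotic pseudo-trajectory property \cite{B99,BC}.

\begin{lemma}\label{l:shadow}
For $T,\eps>0$, there is a deterministic sequence $p_n\to0$ such that the following holds with conditional probability at least $1-p_n$ given $\cF_n$. Whenever $n\le l\le l'$ and $\tau_{l'}-\tau_l\le T$, there is $s\ge(\tau_{l'}-\tau_l-1)/M$ with $\|\mu_{l'}-\Phi_s(\mu_l)\|\le\eps$.
\end{lemma}

\begin{proof}
Let $e_{j+1}=\delta_{X_{j+1}}-q(X_j)\mu_jG$ and $\vartheta_j=q(X_j)w_{j+1}/W_j$. For large $j$ we have $\vartheta_j\le2\gamma_{j+1}$, and
\[
U_{j+1}=U_j(I+\vartheta_jG)+w_{j+1}e_{j+1}.
\]
Since $G=I+PG$, the vector $e_{j+1}$ is the sum of the bounded martingale difference $\delta_{X_{j+1}}G-\EE[\delta_{X_{j+1}}G\mid\cF_j]$ and of $(\delta_{X_j}-\delta_{X_{j+1}})PG$.

On a window $l<j\le l'$ with $l$ large, the coefficient $w_j/W_l=\gamma_j\cdot W_j/W_l$ is the product of a non-increasing sequence bounded by $\gamma_l$ and an increasing one bounded by $e^{2T}$. The total variation of these coefficients and the sum of their squares are thus at most $C_T\gamma_l$. Fix $\eps'>0$. Summation by parts and the Azuma--Hoeffding inequality give
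\[
\PP\Bigl(\max_{l'}\Bigl\|\sum_{l<j\le l'}\frac{w_j}{W_l}e_j\Bigr\|>\eps'\Bigm|\cF_l\Bigr)\le Ce^{-c/\gamma_l},
\]
where $c$ depends on $T$ and $\eps'$. These bounds are summable in $l$, and we let $p_n$ be their tail sum.

Outside these events, Gronwall's lemma gives $\|U_{l'}/W_l-\mu_le^{sG}\|\le C_T(\eps'+\gamma_l)$, with $s=\sum_{l\le j<l'}\vartheta_j\le2T$. Take $\eps'$ small and normalize to get the approximation. Comparing total masses gives $e^{\tau_{l'}-\tau_l}\le W_{l'}/W_l\le2e^{Ms}$, which is the lower bound on $s$.
\end{proof}

\begin{proposition}\label{p:stable}
For every $\delta>0$ there are $\delta'>0$ and a deterministic $p_n\to0$ such that
\[
\PP\bigl(\inf_{l\ge n}\mu_lH<\delta'\bigm|\cF_n\bigr)\le p_n\quad\text{on }\{\mu_nH\ge\delta\}.
\]
Moreover, $\dist(\mu_n,\cQ)\to0$ almost surely on $\{\limsup\mu_nH>0\}$.
\end{proposition}

\begin{proof}
We may assume $2\delta\le\min_\cQ\nu H$. By Lemma~\ref{l:flow}, choose $T$ such that $\Phi_s(\mu)H\ge3\delta/2$ whenever $\mu H\ge\delta$ and $s\ge(T-1)/M$. Apply Lemma~\ref{l:shadow} with $T+1$ and a small $\eps$. On the resulting event, the bound $\mu_lH\ge\delta$ propagates along successive windows of $\tau$-length between $T$ and $T+1$. Inside such a window, $\mu_lH\ge\delta e^{-2(T+1)}=:\delta'$. This proves the first claim.

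By L\'evy's zero--one law, it follows that $\liminf\mu_nH>0$ almost surely on $\{\limsup\mu_nH>0\}$. Now apply Lemmas~\ref{l:flow} and~\ref{l:shadow} to arbitrarily long windows ending at time $n$.
\end{proof}

\subsection{Reduction to a closed set}

The following lemma restates the coupling of \cite{BBG} as a change of measure.

\begin{lemma}\label{l:reduce}
Let $B$ be closed. Fix a history up to a time $n_0$ such that $X_{n_0}\in B$ and $\overline{B\cap\supp\mu_{n_0}}=B$, and put $u=U_{n_0}(S\setminus B)$. Consider the \emph{reduced process} on $B$, with kernel $P_B$, initial condition $(X_{n_0},\mu_{n_0}(\cdot\mid B))$ and steps
\[
\tilde\gamma_j=\gamma_{n_0+j}/(1-ur_{n_0+j}).
\]
It satisfies Hypotheses~\ref{h:P}--\ref{h:step}, it inherits conditions \textup{(a)} and \textup{(b)}, and $\tilde\gamma_j\sim\gamma_{n_0+j}$. On the event $\{X_n\in B\ \forall n\ge n_0\}$, the law of the trajectory and its killing times has density
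\[
\prod_{n\ge n_0\text{ killing time}}(1-ur_n)
\]
with respect to that of the reduced process, and the two occupation measures differ by $2ur_n$ in norm.
\end{lemma}

\begin{proof}
The reduced process uses the same weights $w_n$, with total mass $W_n-u$. The claims on its steps follow from this and from $r_n\downarrow0$. While the particle stays in $B$, the restriction of $\mu_n$ to $B$ is $1-ur_n$ times the reduced occupation measure. So the probability of each resurrection is multiplied by $1-ur_n$, and the other transitions are unchanged. This gives the density on finite horizons, and monotone convergence concludes.
\end{proof}

On $\{S_\infty=B\}$, there is a time $n_0$ after which the particle stays in $B$ and at which $\mu_{n_0}$ charges every point of $B$. Hence \emph{it suffices to prove the almost sure statements of Theorems~\ref{t:select}--\ref{t:law} that concern $S_\infty$ or $\mu_\infty$ on the event}
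\[
\Omega_S=\{S_\infty=S\}.
\]

\subsection{Excursions}

As in \cite{AFP}, we observe the process at its killing times $\sigma_0<\sigma_1<\cdots$. Let $\PP_k$ and $\EE_k$ be conditional on the history up to and including the killing at $\sigma_k$. Put
\[
\eta_k=\mu_{\sigma_k},\qquad x_k^\alpha=\eta_kh_\alpha>0,\qquad
\eps_k=\gamma_{\sigma_k+1},\qquad \eps_k'=\gamma_{\sigma_k+2},\qquad d_k=\eps_k-\gamma_{\sigma_k+|S|+1}.
\]
All estimates below are for $k$ so large that the steps after $\sigma_k$ are non-increasing and smaller than a constant depending only on $P$. Then $0\le\eps_k-\eps'_k\le d_k$, and $\sum d_k<\infty$ by telescoping.

Under $\PP_k$, the excursion $(X_{\sigma_k+j})_{1\le j\le\zeta}$, with $\zeta=\sigma_{k+1}-\sigma_k$, is the killed chain started from $\eta_k$. Fix $\bar\rho\in(\rho,1)$, so that $P^j\one\le C\bar\rho^{\,j}$. Almost surely, $\sigma_{k+1}-\sigma_k=O(\log k)$ and $k\le\sigma_k=O(k)$. Two consequences follow. First, $\mu_n$ converges if $\eta_k$ does. Second, by monotonicity, $\sum\eps_k=\infty$, the series $\sum\eps_k^2$ and $\sum\gamma_n^2$ converge or diverge together, and so do $\sum r_{\sigma_k}$ and $\sum r_n$.

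Let $a_{k,j}=w_{\sigma_k+j}/W_{\sigma_k}$ and $a_k(z)=\sum_{j\ge1}a_{k,j}z^{j-1}$. We have
\begin{equation}\label{eq:a}
\gamma_{\sigma_k+j}\le a_{k,j}\le\gamma_{\sigma_k+j}(1-\eps_k)^{-j},
\end{equation}
and
\begin{equation}\label{eq:D}
U_{\sigma_{k+1}}=W_{\sigma_k}(\eta_k+D),\qquad D=D_{k+1}:=\sum_{j=1}^\zeta a_{k,j}\delta_{X_{\sigma_k+j}},\qquad \EE_kD=\eta_ka_k(P).
\end{equation}
Suppose $h\ge0$ has a closed zero set, as do $h_\alpha$ and $H$. Then $Dh=0$ unless the excursion starts in $\supp h$, which has probability at most $C\eta_kh$. Since $D\one\le\eps_k\zeta(1-\eps_k)^{-\zeta}$, we get
\begin{equation}\label{eq:mom}
\EE_k[(Dh)(D\one)^p]\le C\eps_k^{p+1}\eta_kh,\qquad p=0,1,2 .
\end{equation}

The use of long stays in a basic class, in the next two lemmas, is also borrowed from \cite{BBG}.

\begin{lemma}\label{l:burst}
Almost surely on $\Omega_S$, $\limsup_kx_k^\alpha/\eps_k=\infty$ for every $\alpha$.
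\end{lemma}

\begin{proof}
Fix $L$. Since $\rho_\alpha>0$, a particle in $S_\alpha$ has conditional probability at least $c_L$ of staying there for $L$ steps and being killed within $|S|$ further steps. On $\Omega_S$ this happens infinitely often. At the end $\sigma_k$ of a late occurrence, each of the $L$ visits has weight at least $\eps_k/2$ in $\eta_k$. So $x_k^\alpha\ge cL\eps_k$.
\end{proof}

\begin{lemma}\label{l:steer}
Let $(\pi_\beta)$ be positive numbers indexed by the initial classes. There is $c>0$ such that for every large $n$, with positive probability, there are a killing time $\sigma_k\ge n$ and a number $\lambda\ge c$ with $x_k^\beta=\lambda(\pi_\beta+O(\gamma_n))$ for all initial $\beta$.
\end{lemma}

\begin{proof}
Rescale so that $\pi_\beta>\max h_\beta$. From any position, the particle can be killed, resurrected in $\supp\mu_0$ and led to $S_\beta$ in at most $2|S|$ steps. Starting at time $n$, let it visit the initial classes in turn, staying in $S_\beta$ until $U_lh_\beta\ge\pi_\beta W_n$, and then let it be killed. This finite trajectory has positive probability.

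A stay in $S_\beta$ increases $U_lh_\beta$ and $W_l$ by comparable amounts, and leaves $U_lh_{\beta'}$ unchanged for the other initial classes $\beta'$. So the total mass remains $O(W_n)$, and the overshoots and the transfers contribute $O(\gamma_nW_n)$. Take $\lambda=W_n/W_{\sigma_k}$.
\end{proof}

\begin{proposition}\label{p:escape}
Almost surely on $\Omega_S$, $\limsup_k\eta_kH>0$.
\end{proposition}

\begin{proof}
We may assume $S^0\ne\emptyset$. Choose $\rho'\in(\rho(S^0),\rho)$. Let $f=\sum_j(P_{S^0}/\rho')^j\one$ on $S^0$, and $f=1$ elsewhere. Then $f\ge1$ and $P^jf\le\rho'^jf+C\bar\rho^{\,j}H$. Put
\[
y_k=\eta_kH/\eta_kf,\qquad z_k=\eps_k/y_k,\qquad u=DH/\eta_kH,\qquad u'=Df/\eta_kf .
\]
Then $y_k/y_{k+1}=(1+u')/(1+u)\le1+u'-u+u^2$. By \eqref{eq:a}--\eqref{eq:mom},
\[
\EE_ku\ge a_k(\rho),\qquad \EE_ku'\le a_k(\rho')+C\eps_ky_k,\qquad \EE_ku^2\le C\eps_kz_k,
\]
and $a_k(\rho)-a_k(\rho')\ge c_1\eps_k'$ with $c_1=\rho-\rho'$. So there is $\delta>0$ such that
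\begin{equation}\label{eq:escape}
\EE_k[y_k/y_{k+1}]\le1-c_1\eps_k'+c_1\eps_k/2\qquad\text{on }\{y_k\le\delta,\ z_k\le\delta\}.
\end{equation}
We have $\eps_{k+1}\le\eps_k'\le\eps_k$, and the map $t\mapsto t(1-c_1t+c_1\eps_k/2)$ is increasing on $[0,\eps_k]$. Hence \eqref{eq:escape} gives $\EE_kz_{k+1}\le z_k$ on the same event.

Suppose $z_k\le\delta/2$, and let $\varsigma$ be the first $j\ge k$ at which $y_j$ or $z_j$ exceeds $\delta$. On $\{\varsigma=\infty\}$, \eqref{eq:escape} gives
\[
\EE_j[1/y_{j+1}]\le(1+c_1d_j)/y_j-c_1\eps_j/(2y_j).
\]
The Robbins--Siegmund theorem would yield $\sum\eps_j/y_j<\infty$, which is impossible. So $\varsigma<\infty$ almost surely. The maximal inequality for the stopped supermartingale $(z_j)$ gives $\PP_k(z_\varsigma>\delta)\le1/2$. Therefore $\PP_k(\exists j\ge k:y_j>\delta)\ge1/2$.

By Lemma~\ref{l:burst}, $z_k\le\delta/2$ infinitely often on $\Omega_S$. By L\'evy's zero--one law, $y_j>\delta$ infinitely often on $\Omega_S$.
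\end{proof}

\subsection{Proof of Theorem~\ref{t:select}}

Propositions~\ref{p:stable} and~\ref{p:escape} prove the first assertion on $\Omega_S$, and hence in general.

At time $\sigma_k$, the probability of a resurrection at $i$ is at least $\mu_0(i)r_{\sigma_k}$. If $\sum r_n=\infty$, the conditional Borel--Cantelli lemma gives $\supp\mu_0\subset S_\infty$. Since $S_\infty$ is closed, (i) follows.

For (ii), let $\alpha$ be any maximal class and $B=\overline{S_\alpha}$. Then $\alpha$ is the only basic class of $B$, and $\cQ(B)=\{\nu_\alpha\}$. With positive probability, $X_{n_0}\in S_\alpha$ for some $n_0\ge1$. By Lemma~\ref{l:steer} and Proposition~\ref{p:stable}, the reduced process converges to $\nu_\alpha$ with positive probability. It then visits every point of $B=\supp\nu_\alpha$ infinitely often. The density in Lemma~\ref{l:reduce} is positive because $\sum r_n<\infty$. \qed

\section{Almost sure convergence}\label{s:conv}

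\subsection{Overview of the argument}

After a common normalization, the masses $U_{\sigma_k}h_\alpha$ form a triangular system: each class is fed by the classes upstream of it and is subject to a multiplicative noise. We call a class quiet when this noise is summable. A quiet class behaves like the cumulated sum of what it receives, so the difficulty lies with the noisy classes.

Under (a), we show that noisy classes are too small to have any influence. Under (b), we show that at most one class is noisy on $\Omega_S$. In both cases the masses that matter belong to a single totally ordered scale of growth, which forces their ratios to converge. Under (c), a submartingale argument suffices.

\subsection{Quiet and noisy classes}

Let $\Pi_k=\prod_{i<k}(1+a_i(\rho))$, and put
\[
Y_k=U_{\sigma_k}/\Pi_k,\qquad Z_k=Y_k\one,\qquad Y_k^\alpha=Y_kh_\alpha=Z_kx_k^\alpha,\qquad v_k^\alpha=\eps_k^2/x_k^\alpha=\eps_k^2Z_k/Y_k^\alpha .
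\]
Expanding $a_k(P)$ around $\rho$ on $\mathcal H$, where $N$ is nilpotent, we obtain from \eqref{eq:D}
\begin{equation}\label{eq:system}
Y_{k+1}^\alpha=(Y_k^\alpha+F_k^\alpha)(1+\xi_{k+1}^\alpha),\qquad
F_k^\alpha=\sum_{j=1}^{m-1}b_{k,j}Y_kN^jh_\alpha\ge0,
\end{equation}
where
\[
b_{k,j}=\frac{a_k^{(j)}(\rho)}{j!\,(1+a_k(\rho))},\qquad
\xi_{k+1}^\alpha=\frac{Dh_\alpha-\EE_kDh_\alpha}{x_k^\alpha+\EE_kDh_\alpha}.
\]
Write $b_k=b_{k,1}$. By \eqref{eq:a}, $b_k\ge c\eps_k'$ and $0\le b_{k,j}\le C\eps_k'$. In particular $\sum b_k=\infty$. By \eqref{eq:mom},
\begin{equation}\label{eq:xi}
\EE_k\xi_{k+1}^\alpha=0,\qquad \xi_{k+1}^\alpha\ge-\tfrac12,\qquad
\EE_k(\xi_{k+1}^\alpha)^2\le Cv_k^\alpha,\qquad \EE_k|\xi_{k+1}^\alpha|^3\le Cv_k^\alpha\eps_k/x_k^\alpha .
\end{equation}
If $\alpha$ is initial, $(Y_k^\alpha)$ is a nonnegative martingale. If $\beta\succ\alpha$, then $Y_k^\beta\le CY_k^\alpha$.

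We call $\alpha$ \emph{quiet} if $\sum_kv_k^\alpha<\infty$, and \emph{noisy} otherwise. If $\alpha$ is quiet, then $\sum\xi_k^\alpha$ and $\sum(\xi_k^\alpha)^2$ converge. So $M_k=\prod_{i\le k}(1+\xi_i^\alpha)$ has a limit in $(0,\infty)$. Since $Y_k^\alpha/M_k=Y_0^\alpha+\sum_{i<k}F_i^\alpha/M_i$, a quiet class satisfies
\begin{equation}\label{eq:quiet}
\lim_kY_k^\alpha\in(0,\infty)\ \text{ if }\sum_iF_i^\alpha<\infty,\qquad
Y_k^\alpha\sim\sum_{i<k}F_i^\alpha\ \text{ otherwise}.
\end{equation}
For a positive sequence $(u_k)$, put $(\cI u)_k=1+\sum_{i<k}b_iu_i$, and let $t_k=(\cI1)_k$. We call $\alpha$ \emph{negligible} if $Y_k^\alpha\to0$ and $\sum b_kY_k^\alpha<\infty$.

\begin{proposition}\label{p:a}
Under \textup{(a)}, almost surely on $\Omega_S$, every noisy class is negligible, and some class is not negligible.
\end{proposition}

\begin{proof}
We first show that $Y_k^\alpha=O(t_k^p)$ for some $p$, by induction starting from the initial classes. Suppose $F_k^\alpha=O(b_kt_k^p)$. Since $\sum b_k/t_k^2<\infty$, the Robbins--Siegmund theorem shows that $Y_k^\alpha/t_k^{p+2}$ converges. This proves the bound. By Theorem~\ref{t:select}, $\liminf\eta_kH>0$ on $\Omega_S$, so $Z_k$ is also polynomially bounded in $t_k$.

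Under (a), $t_k=O(1+\tau_k)=k^{o(1)}$ and $\eps_k\le k^{-1+o(1)}$. Hence $\sum\eps_k^2Z_kt_k^2<\infty$, and so
\[
\sum_kv_k^\alpha\one_{\{Y_k^\alpha\ge t_k^{-2}\}}<\infty .
\]
The product of the factors $1+\xi_{k+1}^\alpha\one_{\{Y_k^\alpha\ge t_k^{-2}\}}$ therefore converges in $(0,\infty)$. Beyond some random index $k_1$, all products of consecutive factors are at least $1/2$.

If $Y_k^\alpha\ge2t_k^{-2}$ for some $k\ge k_1$, then \eqref{eq:system} gives by induction $Y_j^\alpha\ge Y_k^\alpha/2\ge t_j^{-2}$ for all $j\ge k$. In this case $\alpha$ is quiet. Otherwise $Y_k^\alpha<2t_k^{-2}$ for all $k\ge k_1$, and $\alpha$ is negligible.

Finally, \eqref{eq:system}--\eqref{eq:quiet} also hold with $H$ in place of $h_\alpha$, and $\sum\eps_k^2/\eta_kH<\infty$. So $\liminf Y_kH>0$.
\end{proof}

\subsection{Competition between classes}

\begin{lemma}\label{l:var}
If $h=\sum_\beta\lambda_\beta h_\beta$, where the sum is over initial classes, then
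\[
\Var_k(Dh)\ge c(\eps_k-d_k)^2\sum_\beta\lambda_\beta^2x_k^\beta .
\]
\end{lemma}

\begin{proof}
Let $\hat X_1,\hat X_2,\dots$ be the excursion, sent after its death to a cemetery where $h=0$. Since $Ph=\rho h$, revealing $\hat X_{j+1}$ changes the conditional expectation of $Dh$ by
\[
\bigl(h(\hat X_{j+1})-\rho h(\hat X_j)\bigr)\sum_{l\ge0}a_{k,j+1+l}\rho^l .
\]
For $j\le|S|$, the second factor is at least $\eps_k-d_k$.

Let $i_\beta$ minimize $h_\beta$ on $S_\beta$. On $\overline{S_\beta}$ we have $h=\lambda_\beta h_\beta$, and there $h_\beta$ is either $0$ or at least $h_\beta(i_\beta)$. As $0<\rho<1$, the first factor has modulus at least $c|\lambda_\beta|$ when $\hat X_j=i_\beta$. Every state of $\supp h_\beta$ can reach $i_\beta$ in fewer than $|S|$ steps, so $\sum_{j\le|S|}\PP_k(\hat X_j=i_\beta)\ge cx_k^\beta$. It remains to add the variances of these orthogonal increments.
\end{proof}

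\begin{lemma}\label{l:ratio}
Let $J$ be a set of initial classes and $\alpha\in J$. Put $x_k=\sum_{\beta\in J}x_k^\beta$ and $y_k=x_k^\alpha/x_k$. Almost surely on $\{x_k/\eps_k\to\infty\}$, the sequence $y_k$ converges and
\[
\sum_k\omega_k<\infty,\qquad\text{where }\omega_k=y_k(1-y_k)\eps_k^2/x_k .
\]
\end{lemma}

\begin{proof}
Let $h_J=\sum_{\beta\in J}h_\beta$ and $h=h_\alpha-y_kh_J$. Put $u=Dh/x_k$ and $u'=Dh_J/x_k$. Then
\[
y_{k+1}-y_k=\frac u{1+u'},\qquad |u|\le u',\qquad \EE_ku=a_k(\rho)\eta_kh/x_k=0 .
\]
Since $|h|\le(1-y_k)h_\alpha+y_k(h_J-h_\alpha)$, \eqref{eq:mom} gives $\EE_k|u|u'\le C\omega_k$ and $\EE_k|u|u'^2\le C\omega_k\eps_k/x_k$. When $\eps_k\le x_k$, Lemma~\ref{l:var} gives $\EE_ku^2\ge c\omega_k-Cd_k$. The increment $\Delta=y_{k+1}-y_k$ therefore satisfies
\[
\EE_k\Delta\ge-C\omega_k,\qquad
\EE_k\Delta^2\ge c\omega_k-Cd_k-C\omega_k\frac{\eps_k}{x_k},\qquad
\EE_k|\Delta|^3\le C\omega_k\frac{\eps_k}{x_k}.
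\]
Use $e^t\ge1+t+t^2/2+t^3/6$ with a large fixed $K$. Whenever $\eps_k/x_k$ is small enough, we obtain
\[
\EE_ke^{Ky_{k+1}}\ge e^{Ky_k}+\omega_k-C_Kd_k .
\]
Apply the Robbins--Siegmund theorem to $e^K-e^{Ky_k}$.
\end{proof}

\begin{lemma}\label{l:sqrt}
Let $\alpha$ be initial and $\beta\ne\alpha$. Almost surely on $\{x_k^\alpha/\eps_k\to\infty\}$, the class $\beta$ is quiet if $\alpha\succ\beta$ or if $x_k^\alpha/x_k^\beta\to0$.
\end{lemma}

\begin{proof}
Let $s_k=(x_k^\alpha/x_k^\beta)^{1/2}$ and $\phi_k=F_k^\beta/Y_k^\beta\in[0,C\eps_k]$. Then $v_k^\beta=s_k^2v_k^\alpha$, and $(s_k)$ is bounded in both cases. By \eqref{eq:system} and H\"older's inequality,
\[
\EE_ks_{k+1}\le s_k(1+\phi_k)^{-1/2}\bigl(\EE_k(1+\xi_{k+1}^\alpha)^{3/4}\bigr)^{2/3}\bigl(\EE_k(1+\xi_{k+1}^\beta)^{-3/2}\bigr)^{1/3}.
\]
For $t\ge-1/2$,
\[
(1+t)^{3/4}\le1+\tfrac34t-\tfrac3{32}t^2+C|t|^3,\qquad (1+t)^{-3/2}\le1-\tfrac32t+Ct^2 .
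\]
When $\eps_k/x_k^\alpha$ is small, Lemma~\ref{l:var} gives $\EE_k(\xi_{k+1}^\alpha)^2\ge cv_k^\alpha-Cd_k$. Together with \eqref{eq:xi}, this yields
\[
\EE_ks_{k+1}\le s_k\exp\bigl(-cv_k^\alpha+Cs_k^2v_k^\alpha-\phi_k/4+Cd_k\bigr).
\]
If $s_k\to0$, the second term in the exponent is eventually at most half the size of the first. If $\alpha\succ\beta$, then $\phi_k\ge c(\eps_k-d_k)s_k^2$ while $v_k^\alpha=o(\eps_k)$, so the second term is eventually absorbed by the third, up to $Cd_k$. In both cases, for large $k$,
\[
\EE_ks_{k+1}\le(1+Cd_k)s_k-cs_kv_k^\alpha .
\]
Hence $\sum s_kv_k^\alpha<\infty$, and so $\sum v_k^\beta<\infty$.
\end{proof}

\begin{proposition}\label{p:b}
Under \textup{(b)}, almost surely on $\Omega_S$, at most one class is noisy, and a noisy class is initial.
\end{proposition}

\begin{proof}
We first show that $x_k^\alpha/\eps_k\to\infty$ on $\Omega_S$ for every $\alpha$. Suppose $x_k^\alpha\le L\eps_k$, with $k$ large. Then $u=U_{\sigma_k}(\supp h_\alpha)\le CLw_{\sigma_k+1}$. The complement of $\supp h_\alpha$ is closed, so the particle can only return to $\supp h_\alpha$ by a resurrection. Until it does, the mass $u$ does not change. By (b), the conditional probability that it never returns is at least
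\[
\prod_{n\ge\sigma_k}(1-ur_n)\ge c_L>0 .
\]
By L\'evy's zero--one law, $x_k^\alpha\le L\eps_k$ happens only finitely often on $\Omega_S$.

A class that is not initial has an initial class upstream of it, so it is quiet by Lemma~\ref{l:sqrt}. For two distinct initial classes, apply Lemma~\ref{l:ratio} to $J=\{\alpha,\beta\}$. If $\lim y_k\in(0,1)$, then $\sum\eps_k^2/x_k<\infty$ and both classes are quiet. If $\lim y_k\in\{0,1\}$, one of them is quiet by Lemma~\ref{l:sqrt}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:conv}}\label{s:scale}

We work on $\Omega_S$. By Theorem~\ref{t:select} and \eqref{eq:inj}, it suffices to prove that $Y_k^\alpha/Y_kH$ converges for every $\alpha$, and there is nothing to prove if $\cQ$ is a point. If $m=1$, all basic classes are initial and $\liminf\eta_kH>0$. Lemma~\ref{l:ratio}, with $J$ the set of all basic classes, then concludes. This settles case (c).

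Assume (a) or (b), and that there are at least two basic classes. By Propositions~\ref{p:a} and~\ref{p:b}, some class is not negligible. Moreover, every class that is not negligible is quiet, except possibly one initial class $\alpha_0$. The martingale $Y_k^{\alpha_0}$ converges. We call $\alpha_0$ \emph{exceptional} if it is not negligible and its limit is $0$.

Define $e^{(0)}=1$ and $e^{(j+1)}=\cI e^{(j)}$. If there is an exceptional class, also put $e^{(-1/2)}=Y^{\alpha_0}$ and use the same recursion for half-integers. In that case $e^{(-1/2)}\to0$ and $e^{(1/2)}\to\infty$. All these sequences satisfy $\cI e^{(j)}\to\infty$. By the Stolz--Ces\`aro theorem,
\[
e_k^{(j)}=o(e_k^{(j')})\qquad\text{whenever }j<j'.
\]

We claim that every class $\alpha$ that is not negligible satisfies
\begin{equation}\label{eq:scale}
Y_k^\alpha\sim c_\alpha e_k^{(j_\alpha)}\qquad\text{for some random }c_\alpha>0 .
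\end{equation}
Here $j_\alpha=-1/2$ if $\alpha$ is exceptional. Otherwise $j_\alpha=0$ if all classes upstream of $\alpha$ are negligible, and $j_\alpha=1+\max j_\beta$ if not, the maximum being over the non-negligible $\beta\succ\alpha$.

We argue by induction from the initial classes. The claim is clear for $\alpha_0$, so let $\alpha$ be quiet. Negligible classes make a summable contribution to $F_k^\alpha$. If all classes upstream of $\alpha$ are negligible, the claim follows from \eqref{eq:quiet}. Otherwise, consider the terms with $j\ge2$ in \eqref{eq:system}. They only involve classes $\beta'$ with $\beta'\succ\beta\succ\alpha$ for some $\beta$. If $\beta'$ is not negligible, neither is $\beta$, and $j_{\beta'}<j_\beta$. As $b_{k,j}\le Cb_k$, we get
\[
F_k^\alpha=b_ke_k^{(j_\alpha-1)}\Bigl(\sum_{\beta\succ\alpha,\ j_\beta=j_\alpha-1}c_{\alpha\beta}c_\beta+o(1)\Bigr)+\text{a summable term}.
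\]
Now \eqref{eq:quiet} gives \eqref{eq:scale}, with $c_\alpha$ equal to the sum in the parentheses.

At least one class has $j_\alpha\ge0$, and the negligible classes tend to $0$. By \eqref{eq:scale}, every ratio $Y_k^\alpha/Y_kH$ converges. \qed

\section{The law of the limit}\label{s:law}

\subsection{Fluctuations of an initial class}

Let $\beta$ be initial, $\delta\in(0,1)$, and let $\varsigma\ge k$ be a stopping time. By \eqref{eq:xi}, $\Var_jY_{j+1}^\beta\le CY_j^\beta\eps_j^2Z_j$. Stopping the martingale at its first deviation and using Chebyshev's inequality, we obtain
\begin{equation}\label{eq:doob}
\PP_k\Bigl(\sup_{k\le j\le\varsigma}\bigl|Y_j^\beta/Y_k^\beta-1\bigr|>\delta\Bigr)\le\frac C{\delta^2Y_k^\beta}\,\EE_k\sum_{k\le j<\varsigma}\eps_j^2Z_j .
\end{equation}
The next estimate plays the role of the survival criterion that Sidorova \cite{Sid} uses for two colours.

\begin{lemma}\label{l:freeze}
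Suppose $\gamma_{\sigma_k+j}\le A/j$ for all $j\ge1$. Then, for $\beta$ initial,
\[
\PP_k\Bigl(\sup_{j\ge k}\bigl|Y_j^\beta/Y_k^\beta-1\bigr|>\delta\Bigr)\le\frac{C_A\,\eps_k}{\delta^2x_k^\beta},
\]
where $C_A$ depends only on $P$ and $A$.
\end{lemma}

\begin{proof}
For $j\ge0$,
\[
\eps_{k+j}\le\min\Bigl(\eps_k,\frac A{j+1}\Bigr)\le\bar\eps_j:=\frac{(1+A)\eps_k}{1+(j+1)\eps_k},
\qquad \sum_{i<j}\bar\eps_i\le(1+A)\log(1+j\eps_k).
\]
For $\rho'\in(\rho,\bar\rho)$, the function $f=\sum_l(P/\rho')^l\one\ge1$ satisfies $Pf\le\rho'f$. By \eqref{eq:a} and \eqref{eq:D},
\[
\EE_{k+j}[Y_{k+j+1}f]\le\bigl(1+C(\rho'-\rho)\bar\eps_j\bigr)Y_{k+j}f,
\]
with $C$ independent of $\rho'$. Choose $\rho'$ such that $C(\rho'-\rho)(1+A)\le1/2$. Then $\EE_kZ_{k+j}\le C_AZ_k(1+j\eps_k)^{1/2}$. Summing over $j$ gives $\EE_k\sum_{j\ge k}\eps_j^2Z_j\le C_A\eps_kZ_k$, and \eqref{eq:doob} concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{t:law}}

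\paragraph{Proof of (i).}
Work on $\Omega_S$. By Lemmas~\ref{l:burst} and~\ref{l:freeze} and L\'evy's zero--one law, $Y_\infty^\beta=\lim_kY_k^\beta$ is positive for every initial $\beta$. So no class is negligible, and all classes are quiet by Proposition~\ref{p:a}. In \eqref{eq:scale}, $j_\alpha+1$ is then the largest length of a chain of basic classes ending at $\alpha$. The recursion for $c_\alpha$ gives $c_\alpha=\lim_kY_kN^{j_\alpha}h_\alpha$. Since $\Lambda=N^{m-1}$ on $\mathcal H$, it follows that
\begin{equation}\label{eq:lead}
Y_k^\alpha/e_k^{(m-1)}\longrightarrow\lim_kY_k\Lambda h_\alpha\qquad\text{for every }\alpha .
\end{equation}

The columns of $\Lambda$ lie in $N^{m-1}\mathcal H$. This space is contained in the span of the $h_\beta$ with $\beta$ initial, because a chain of length $m$ must start at an initial class. So there are row vectors $\lambda_\beta$ with
\[
\Lambda(i,\cdot)=\sum_{\beta\text{ initial}}h_\beta(i)\lambda_\beta .
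\]
Taking $i\in S_\beta$ shows that $\lambda_\beta$ is a positive multiple of a row of $\Lambda$. Hence $\cK$ is the convex hull of the normalized nonzero $\lambda_\beta$. By \eqref{eq:lead} and \eqref{eq:inj},
\begin{equation}\label{eq:formula}
\mu_\infty=\frac{\sum_\beta Y_\infty^\beta\lambda_\beta}{\sum_\beta Y_\infty^\beta\lambda_\beta\one},
\end{equation}
which lies in the relative interior of $\cK$.

In the weak regime, $\PP(\Omega_S)=1$. By Lemmas~\ref{l:steer} and~\ref{l:freeze}, the direction of $(Y_\infty^\beta)_\beta$ is, with positive probability, as close as we wish to any prescribed positive direction. By \eqref{eq:formula}, the support is $\cK$.

\paragraph{Proof of (ii).}
Fix the eigenvalue $\lambda$ of some QSD. Let $B$ be the union of the sets $\overline{S_\alpha}$ over the maximal classes with $\rho_\alpha=\lambda$. These are exactly the basic classes of $B$, all of them are initial, and $\cQ(B)$ is the set of all QSDs with eigenvalue $\lambda$. With positive probability, the particle visits each of these classes and is then in $B$. The density in Lemma~\ref{l:reduce} is positive. We may thus assume $S=B$, so that $m=1$, and it remains to show that the support contains $\cQ$.

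Fix $(\pi_\beta)$ and $\delta\in(0,1)$, and take $\sigma_k\ge n$ as in Lemma~\ref{l:steer}. The $x_k^\beta$ are bounded below uniformly in $n$. By Proposition~\ref{p:stable}, applied at time $\sigma_k+1$, there is $\delta'>0$ independent of $n$ such that $\PP_k(\inf_{j\ge k}\eta_jH<\delta')\to0$ as $n\to\infty$.

Let $\varsigma$ be the first $j\ge k$ at which $\eta_jH<\delta'$ or $|Y_j^\beta/Y_k^\beta-1|>\delta$ for some $\beta$. Before $\varsigma$ we have $Z_j\le2Y_kH/\delta'$. So the right-hand side of \eqref{eq:doob} is $O(\sum_{l>n}\gamma_l^2)$. For large $n$, it follows that $\PP_k(\varsigma=\infty)>0$. On this event $\mu_\infty\in\cQ$, and $(\mu_\infty h_\beta)_\beta$ is proportional to $(\pi_\beta)_\beta$ up to a relative error $O(\delta+\gamma_n)$. We conclude by \eqref{eq:inj}.

\paragraph{Proof of (iii).}
Work on $\Omega_S$. Condition (a) cannot hold, and every class is noisy because $\sum\eps_k^2=\infty$. Under (b), Proposition~\ref{p:b} shows that there is only one basic class, so $\cQ$ is a single vertex. Under (c), either $\cQ$ is a single vertex or $m=1$. In the latter case, Lemma~\ref{l:ratio} gives $\mu_\infty h_\alpha/\mu_\infty H\in\{0,1\}$ for every $\alpha$. \qed

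\section{Non-convergence for irregular step sizes}\label{s:counter}

\subsection{Overview of the argument}

For $\ell\ge1$, let $S=\{0\}\cup(\{1,\dots,\ell\}\times\{+,-\})$. The nonzero entries of $P$ are
\[
P(i,i)=\tfrac12\quad(i\in S),\qquad P(0,(1,\pm))=\tfrac18,\qquad P((j,\pm),(j+1,\pm))=\tfrac14\quad(j<\ell).
\]
Thus a source feeds two identical chains. All classes are basic singletons, $q\ge1/4$ and $m(S)=\ell+1$. The QSDs form the segment with vertices $\nu_\pm=\delta_{(\ell,\pm)}$, and $\cK(S)$ consists of its midpoint $\bar\nu$. We take $X_0=0$ and $\mu_0$ uniform. While the source is active it pulls $\mu_n$ towards $\bar\nu$, and when it is dormant one chain can take over. We choose steps that alternate between these two situations.

The steps are built block by block. Up to a given time there are finitely many histories, and their law depends only on the steps used so far. Suppose that some infinite continuation of these steps makes $\mu_n$ converge almost surely to a point of a given set. Then a long enough finite block of that continuation ends within $1/10$ of the set, with conditional probability at least $1/2$ given any history.

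The continuation $1/\gamma_{n+1}=1/\gamma_n+1$ has constant weights. By Theorems~\ref{t:select} and~\ref{t:law}(i), it gives $\mu_n\to\bar\nu$. A \emph{centring block} is a block of this continuation that is long enough in the above sense, and that adds at least $1$ to both $\sum\gamma_n$ and $\sum r_n$.

It now suffices to alternate centring blocks with blocks during which $\mu_n$ comes within $1/10$ of a vertex, with conditional probability bounded below by a fixed constant. By the conditional Borel--Cantelli lemma, $\mu_n$ is then almost surely near $\bar\nu$ infinitely often and near a vertex infinitely often.

\subsection{Proof of Theorem~\ref{t:counter}}

\paragraph{Proof of (i).}
Take $\ell=1$ and $\gamma_1=1/2$. The continuation $1/\gamma_{n+1}=1/\gamma_n+n^{-1/2}$ satisfies (b) and $\sum\gamma_n^2=\infty$. By Theorem~\ref{t:law}(iii), it makes $\mu_n$ converge to a vertex. Alternate long blocks of it with centring blocks. The resulting sequence has $n^{-1/2}\le\kappa_n\le1$, so Hypothesis~\ref{h:step} holds.

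\paragraph{Proof of (ii).}
Take $\ell\ge4+1/(1-\theta)$, and let $V=\{0,(1,+),(1,-)\}$. We start from a sufficiently small $\gamma_1$, depending only on $P$.

\emph{Step 1: polynomial steps silence $V$.}
Suppose that $\gamma_n=n^{-\theta}$ for large $n$, so that (b) holds. We claim that $S_\infty\cap V=\emptyset$ almost surely. Otherwise $S_\infty$ contains $(1,+)$, say, and we apply Section~\ref{s:conv} to the reduced process on $S_\infty$. The class $(2,+)$ is not initial, so it is quiet by Proposition~\ref{p:b}. In \eqref{eq:scale} we have $0\le j_{(2,+)}\le2$ and $j_{(\ell,+)}\ge\ell-2$. For integer $j$, $e_k^{(j)}$ is of order $t_k^j$. Since $\eps_k\asymp k^{-\theta}$ and $t_k\asymp k^{1-\theta}$, there is a random $c>0$ with
\[
v_k^{(2,+)}\ge c\,\eps_k^2t_k^{\ell-4}\ge c\,k^{1-2\theta}.
\]
This is not summable, a contradiction.

\emph{Step 2: a revival can lead to a vertex.}
Given the steps up to a time $n_1$ and a number $0<u\le w_{n_1}$, consider the continuation
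\begin{equation}\label{eq:round}
\gamma_{n_1+j}=\frac2{R+j}\quad(j\ge1),\qquad R=1+\frac{2W_{n_1}}u .
\end{equation}
Here $r_{n_1+j}/r_{n_1}=R(R-1)/((R+j)(R+j-1))$. Hence $w_{n_1+1}=u$, the steps keep decreasing, the weights increase after $n_1$, and
\begin{equation}\label{eq:tail}
\sum_{l\ge n_1}r_l\ge\frac2u,\qquad w_n\sum_{l\ge n}r_l=2\quad(n>n_1).
\end{equation}
Suppose that the particle is killed at a time $n\ge n_1$ with $U_n(V)\le u$, and is resurrected in $V$. We claim that $\mu_n$ then converges to a vertex with conditional probability at least $c_0$, where $c_0>0$ depends only on $P$.

Fix a large $L$. With probability at least $2^{-L-5}$, the particle is at some $(1,s)$ immediately or one step later, spends $L$ consecutive times there, and is killed at the last of these times, $n_0$. Let $B=S\setminus\{0,(1,-s)\}$, which is closed. Then
\[
U_{n_0}(S\setminus B)\le2w_{n_0},\qquad \mu_{n_0}(1,s)\ge L\gamma_{n_0+1}/2 .
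\]
The reduced process on $B$ has non-increasing steps $\tilde\gamma_j\le2\gamma_{n_0+j}\le4/j$, and $(1,s)$ is an initial class for it. Choose $L$ so large that, by Lemma~\ref{l:freeze}, the martingale $Y^{(1,s)}$ has a positive limit with probability at least $1/2$. Since $\Pi_k\to\infty$, the state $(1,s)$ is then visited infinitely often.

By \eqref{eq:tail}, the density in Lemma~\ref{l:reduce} is at least $\prod_{l\ge n_0}(1-2w_{n_0}r_l)\ge e^{-8}$. So with probability at least $c_0=2^{-L-6}e^{-8}$, the set $S_\infty$ contains $(1,s)$ but neither $0$ nor $(1,-s)$. In that case $\cK(S_\infty)=\{\nu_s\}$, and Theorem~\ref{t:law}(i) proves the claim.

\emph{Step 3: construction of the steps.}
Suppose a centring block has just ended with the step $\gamma_*$. All probabilities below are conditional on the history so far, and all choices are made uniformly over these finitely many histories.

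Continue with $\gamma_n=\min(\gamma_*,n^{-\theta})$. By Step~1, there is $n'$ such that, with probability at least $1/2$, the particle avoids $V$ from time $n'$ on. Put $u=W_{n'}$. Since $w_n\to\infty$ for this continuation, we can stop it at a time $n_1\ge n'$ with $w_{n_1}\ge u$.

We then use successive \emph{rounds} $[n_i,n_{i+1}]$. The $i$-th round follows \eqref{eq:round} with $n_i$ in place of $n_1$ and the same $u$. This is allowed, because the weights at the end of each round are at least $u$. We choose $n_{i+1}$ so large that:
\begin{itemize}
\item $\sum_{n_i\le l<n_{i+1}}r_l\ge1/u$;
\item under the infinite continuation of the $i$-th round, the probability that $\mu_n$ converges to a vertex while $\mu_{n_{i+1}}$ is not within $1/10$ of that vertex is at most $c_02^{-i-3}$.
\end{itemize}
At each time $l$, the probability of a resurrection in $V$ is at least $\mu_0(V)r_l/4$. So after finitely many rounds, the following event has probability at least $1/4$: the particle avoids $V$ between $n'$ and $n_1$, and returns to $V$ during one of the rounds. Just before the first return, the mass of $V$ is at most $u$, so Step~2 applies. Summing over the round in which this return occurs, we see that some round ends within $1/10$ of a vertex with probability at least $c_0/4-c_0/8=c_0/8$.

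We now insert a centring block and repeat. The resulting steps are decreasing in the weak sense. During centring blocks and rounds, $1/\gamma_n$ increases by at least $1/2$ at each step. Hence the bound $\gamma_n\le2n^{-\theta}$ is preserved throughout. The centring blocks ensure that $\sum\gamma_n=\sum r_n=\infty$. \qed

\end{document}
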